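# Self-stabilizing leader election is easier than ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a population protocol, $n$ anonymous agents interact in random pairs. A self-stabilizing protocol must reach a permanently correct configuration from every initial one. All known self-stabilizing leader election protocols in this setting work by ranking the agents from $1$ to $n$, and Sudo conjectured that the two problems have the same time–space tradeoffs.

We show that a leader can be elected in $O(\log^3 n)$ expected time with $O(n^{3/4}\log^3 n)$ bits per agent. Previous protocols need at least $n/\mathrm{polylog}(n)$ bits to run in polylogarithmic time. Ranking in polylogarithmic time is impossible with $n^{1-c}$ bits for any constant $c>0$, so the conjecture is false.

## 1 Introduction

### 1.1 Background of the problem

Population protocols [1] model agents that have limited memory and no control over whom they meet, such as mobile sensors or molecules in solution. In *self-stabilizing leader election* (SS-LE), the agents start in arbitrary states and must settle on one leader forever. Cai, Izumi, and Wada [2] showed that this requires exact knowledge of $n$. The difficulty is that followers must notice a missing leader without ever mistaking a slow leader for a missing one.

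Every known solution passes through *self-stabilizing ranking* (SS-RK), in which the agents output a permutation of $1,\dots,n$. If rank 1 is missing, then two agents share a rank, and this can be verified without error.

Burman et al. [3] obtained the optimal time $O(\log n)$ with $n^{O(\log n)}$ bits per agent, and Austin et al. [4] reduced this to $O(n^2\log n)$ bits. Sudo [5] obtained sublinear time with polynomially many states. The best published tradeoff is due to Austin, Hintze, Sudo, and Tixeuil [6] and to Kanaya, Sasada, Ooshita, and Inoue [7]. It gives expected time $O(\frac nm\log m)$ with $O(m+\log n)$ bits, for $2\le m\le n$.

### 1.2 Focus of this paper

Sudo [5, Conjecture 1] conjectured that, for all functions $f$ and $g$, SS-LE is solvable in time $O(f(n))$ with $O(g(n))$ states if and only if SS-RK is. Our main theorem (Theorem 3.1) solves SS-LE in polylogarithmic time without ranking. It has two consequences.

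1. Polylogarithmic time is possible with polynomially fewer than $n$ bits. With our memory bound, the protocols of [6, 7] take time $n^{1/4-o(1)}$.
2. Together with a lower bound for ranking (Theorem 4.1), it refutes the conjecture, both for expected time and for high-probability time.

Several ingredients come from earlier work. Generations and probation, which make corrupted data harmless, are due to Austin et al. [4]. Choosing one suspected collision by a fallible method and then verifying it is due to Sudo [5]. Fast assignment of names from a range slightly larger than $n$ appears in [8]. Our clock combines threshold advancement, as in Ford's logical clocks [9], with label recycling, as in bounded timestamps [10]. Our counting procedure uses repeated self-collisions to square a concentration, as in a reaction chain analyzed by Doty [11]. The removal of random bits follows Newman's argument [12].

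Section 2 gives the definitions, Section 3 the protocol, and Section 4 the separation from ranking. Section 5 lists what remains open. The appendices contain the lemmas used in Section 3.

## 2 Preliminaries

### 2.1 Population protocols

A protocol for $n$ agents has a finite state set, an output function, and a deterministic transition function on ordered pairs of states. It uses $m$ bits if it has at most $2^m$ states. At each *step*, a uniformly random ordered pair of agents, the initiator and the responder, interacts. *Time* is the number of steps divided by $n$.

A configuration is *stable* if no sequence of interactions changes any output. The stabilization time is the time to reach a stable configuration with correct outputs, from the worst initial configuration.

Throughout, $n$ is large, logarithms are binary, and "w.h.p." means with probability $1-o(1)$. We use Chernoff bounds with failure probability $n^{-10}$ and take the resulting union bounds without comment. We also use the bounded differences inequality, for independent variables and for random permutations [13].

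### 2.2 Names and a quasirandom graph

Let $N=n+\lceil n/\log n\rceil$. Each agent has a *name* in $[N]$ and outputs "leader" exactly when its name is 1. The names are *valid* if they are distinct and include 1.

Let $d=\sqrt N\log N$ and $\kappa=d^2/N$. Fix a graph $G$ on $[N]$ in which every vertex has $(1+o(1))d$ neighbors and every two vertices have $(1+o(1))\kappa$ common neighbors. A random graph with edge probability $d/N$ has these properties w.h.p. Agents are *neighbors* if their names are adjacent. A set of vertices is *large* if it has at least $d/\log N$ elements.

**Lemma 2.1.**

(a) If each vertex of a large set selects at least $\beta d$ neighbors, then at least $(\beta^2-o(1))N$ vertices are selected.

(b) For every $A\subseteq[N]$, all but $o(N)$ vertices have $(|A|/N\pm o(1))d$ neighbors in $A$.

*Proof.* Let $a(v)$ count the neighbors of $v$ in a set $A$. Then
$$\sum_v a(v)=(1+o(1))|A|d,\qquad \sum_v a(v)^2\le(1+o(1))(|A|d+|A|^2\kappa).$$
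For large $A$ we have $|A|d=o(|A|^2\kappa)$, so Cauchy–Schwarz gives (a). Chebyshev's inequality gives (b). ∎

## 3 Leader election in polylogarithmic time with sublinear memory

**Theorem 3.1.** There is an SS-LE protocol with $O(n^{3/4}\log^3 n)$ bits per agent and expected stabilization time $O(\log^3 n)$. It stabilizes in time $O(\log^4 n)$ with probability $1-O(1/n)$.

*Proof.* We begin with the idea. Valid names are easy to assign, so the task is to detect invalid ones with no false positives. If the names are distinct but 1 is absent, the agents certify that $n$ other names are present. If two agents share a name, their private counters drift apart, and an observer who sees both sees a counter run backward.

A finite counter wraps around, so an observer who has been inactive for a long time can see the same thing when the names are valid. We therefore tie the counters to a clock that only a small minority can lag far behind. Observations pass only between agents whose clocks provably agree. An error is raised only once the agents certify that too many of them hold the observation for all of them to be lagging.

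We now give the details. We use randomized transitions, which Lemma D.1 removes.

**Tools.** Appendix A defines *rounds*. An idle agent can start a round, which recruits the other agents and leads them through $\Theta(\log^2 n)$ *phases* in $O(\log^3 n)$ time. In one phase the agents can broadcast a value, average numbers, or *mix* items, which sends each item to an independent random agent. A *window* is a period of $\Theta(n\log n)$ steps, long enough for a broadcast. These guarantees hold only w.h.p., and we use them only to bound time.

Appendix B defines the *clock*. Each agent has an integer *level* but stores only its *reading*, the level modulo $5n$. Clock states change through *events*. The appendix also defines a *clean* state for each name, a symmetric relation of *trust*, and the pairs of agents that *fail* a consistency check. Pairs with equal names always fail.

**The detector.** An agent's detector consists of its clock, a counter modulo $3n^7$, a *fuel* value in $[0,1]$, and the data below. In the clean state, the counter and fuel are zero and the other data are absent. The following actions are permitted.

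1. At a clock event, one of the two agents may set its fuel to 1. Two agents may average their fuel, rounding down. An agent may spend $n^{-2}$ fuel to increment its counter.
2. On meeting an agent with name $a$ and counter $c$, an agent may take the *note* $(a,c)$. If it holds this note and meets an agent named $a$ whose counter is outside $c+\{0,\dots,n^7\}$, it may become *alarmed*.
3. A *fact* is a pair $(I,c)$, where $I$ is a dyadic interval of names and $c$ is a count. Any agent may create $(I,0)$, and a *marked* agent named $a$ may create $(\{a\},1)$. Facts about the two halves of an interval may be combined by adding their counts. There are two separate kinds of facts. For *global* facts, the marked agents are those not named 1. For *local* facts, they are the alarmed agents.
4. Notes, alarms, and facts may be duplicated or erased. Global facts may be passed to anyone. Notes, alarms, and local facts may be passed only between agents that trust each other, and they are erased whenever their holder changes level.

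An *error* is raised whenever a failing pair meets. It is also raised when an agent holds facts of one kind, about disjoint intervals, whose counts total at least $n$ (global) or at least $n/10$ (local).

**Claim 1.** If the names are valid and all detectors start clean, no sequence of permitted actions raises an error.

By Lemma B.1(a), no pair fails. By induction, a global fact $(I,c)$ implies that $I$ contains at least $c$ names in use other than 1. There are only $n-1$ such names.

Also by Lemma B.1(a), notes, alarms, and local facts never pass between levels. So a local fact $(I,c)$ at level $e$ implies that at least $c$ agents with names in $I$ have been alarmed at level $e$.

Consider the first alarm at level $e$. Its note was taken when the maximum level was at least $e$, and one counter has since been incremented more than $n^7$ times. At most $n$ fuel existed when the note was taken, so more than $n^4$ events have occurred since. By Lemma B.1(c), the maximum level is now at least $e+3$. By Lemma B.1(b), fewer than $n/10$ agents have level at most $e$. Levels never decrease, so fewer than $n/10$ agents are ever alarmed at level $e$. This proves Claim 1.

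**Test rounds.** A test round carries a random residue $\xi$ modulo 5, chosen by its starter. An agent that joins erases all detector data except its clock, counter, and fuel. The round has the following stages. Their auxiliary data only select among permitted actions.

1. For $\lceil\log n\rceil$ phases, agents that meet perform a clock event whenever one is possible, and take the fuel. Clocks do not change afterward.
2. Fuel is averaged. Each agent that can afford an increment makes one with probability $1/2$.
3. Each agent creates $\lceil\sqrt n\log n\rceil$ items recording its name and counter, and these are mixed. Suppose an agent receives two items with the same name $a$ and different counters. It orders them as $c,c'$ with $c'\notin c+\{0,\dots,n^7\}$ and proposes $(a,c)$. The least proposal is broadcast.
4. Call an agent *eligible* if its reading is $\xi$ modulo 5. Each eligible agent samples $\Theta(\log n)$ partners. It *participates* if at most 2% of them are eligible agents that it does not trust. Averaging determines the number $p$ of participants exactly. Let $H$ be the trust graph on the participants.
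5. In four phases, participants take the proposed note, broadcast it along $H$, look for an agent that alarms them, and broadcast the alarm along $H$.
6. The participants count local facts along $H$ using Lemma C.1. Then all agents count global facts in the same way on the complete graph.

**Claim 2.** Suppose the names are invalid and a single test round is started while all agents are idle. Then, from any detector states, an error is raised with probability at least $1/10-o(1)$.

By Lemma B.2(b), at least $n/\log n$ pairs either fail or can perform an event. So stage 1 yields an error or an event w.h.p. If at least $n/\log n$ pairs fail after stage 1, then w.h.p. one of them meets later in the round. We may therefore assume that fewer pairs fail. In particular, no name is shared by more than $\sqrt n$ agents.

If the names are distinct, then 1 is absent and the global count reaches $n$ w.h.p.

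Otherwise, fix two agents with the same name. After averaging, both can afford an increment, so their counters differ with probability at least $1/2$. W.h.p. some agent receives an item from each, so a proposal is broadcast.

Independently, with probability $1/5$, the residue $\xi$ matches the reading supplied by Lemma B.2(a). W.h.p. all samples are accurate to within $0.005$. Then $p\ge0.19n$, and each participant trusts all but $0.025n$ eligible agents, so $H$ has minimum degree at least $2p/3$. Stage 5 therefore alarms every participant w.h.p. At least $p-2n/\log n>n/10$ of them have unique names, so the local count raises an error. This proves Claim 2.

**Recovery.** Each agent also has a *generation* in $\mathbb Z_3$, a *probation* bit, and a *fatal* flag. An agent *escalates* as follows. If it is on probation, it sets its flag. Otherwise it increments its generation, goes on probation, and makes its detector clean.

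There are two further types of round, *release* and *rebuild*. When neither of two meeting agents is in a rebuild round, a flag spreads between them. If neither is in a release round either, then:

- If their generations agree, probation spreads between them and they run the detector. An error makes both escalate.
- Otherwise, the agent whose generation is one less modulo 3 escalates.

Joining a release round clears probation.

In a rebuild round, the starter reserves name 1 and creates the item $[2,N]$. For $\lceil\log N\rceil$ phases, every nonsingleton interval is halved and the items are mixed. For $\Theta(\log^2 n)$ further phases, each agent without a reserved name takes one of the singletons it holds, if any, and the rest are mixed. At least $n/\log n$ singletons always remain, so each attempt succeeds with probability at least $1/(2\log n)$. Hence w.h.p. all agents reserve valid names.

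On leaving a rebuild round, an agent adopts its reserved name, if it has one. It takes generation 0 and a clean detector, with no probation and no flag.

**Stability.** Call a configuration *safe* if its names are valid, nobody is flagged or rebuilding, and for some $g$:

- every agent is in generation $g+1$, or is in generation $g$ and not on probation;
- the detectors of generation $g+1$, completed by clean states for the other agents, are reachable from the all-clean state by permitted actions.

By Claim 1, generation $g+1$ never raises an error. An agent of generation $g$ that escalates joins generation $g+1$ in its clean state. So no flag is ever set. Only flagged agents will start rebuild rounds, so safe configurations remain safe, and they are stable.

A configuration with valid names, one generation, and no probation, flags, or rebuilding is safe. By Claim 1, a single rebuild round started from an idle population w.h.p. ends in such a configuration.

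**Convergence.** Let $\Lambda=Cn\log^3 n$ for a large constant $C$. At every step, toss a coin with heads probability $1/\Lambda$. On heads, if both agents are idle, the initiator starts a round. It starts a rebuild if it is flagged, and otherwise a test or a release with equal probability.

Consider seven consecutive periods of $\Lambda$ steps. With constant probability, heads occurs exactly once in each even period and never in an odd one. Condition on this event, which is independent of the schedule. By Lemma A.2, three rounds then start, each preceded by several windows in which everyone is idle. If any of them is a rebuild, we are done.

While no release or rebuild is in progress, three things hold. A flag reaches everyone within a window. Unequal generations cause an escalation within a window. If someone is on probation, then a window later either a flag is set or everyone is on probation in one generation, and this lasts until a flag is set.

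Suppose the names are valid. Before the first round, the configuration becomes safe, or a flag is set, or everyone is on probation in one generation. In the last case, a release round either sees a flag set or produces a safe configuration once everyone has joined. A flag makes a later round a rebuild.

Suppose the names are invalid. By Claim 2, with constant probability someone is on probation or flagged by the end of the first round. Again with constant probability, someone is flagged by the end of the second. The third round is then a rebuild.

Thus every configuration becomes safe within $7\Lambda$ steps with constant probability. Repetition gives both time bounds. The clock uses $O(\sqrt n\log^2 n)$ bits, and each agent holds $O(n^{3/4}\log^2 n)$ items of $O(\log n)$ bits each. ∎

## 4 Ranking cannot match this bound

**Theorem 4.1.** Let $c>0$ be a constant. No SS-RK protocol has both polylogarithmic expected stabilization time and $O(n^{1-c})$ bits per agent.

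*Proof.* The idea is to run an execution backward. At the end, a simple rule reads a permutation from the agents' states. We show that a slightly more complicated rule reads an approximate permutation a little earlier. Eventually we reach the initial configuration, where all states are equal and no such rule can exist.

**Setup.** Start all agents in the same state. Let $T\ge\log n$ be a polylogarithmic integer that is at least twice the expected stabilization time. Divide the execution into $J=T^4$ *epochs* of $b=\lceil n/T^3\rceil$ steps, and let $C_j$ be the configuration after $j$ epochs. With probability at least $1/2$, the outputs of $C_J$ form a permutation.

A *guess* assigns each agent a rank or a blank. A rank is *free* if nobody is assigned it. The *excess* is the number of nonblank agents minus the number of distinct ranks assigned. With $\lambda=T^{12}$, define
$$\mathrm{cost}=\#\text{blanks}+\lambda\cdot\text{excess}=\lambda\cdot\#\text{free}-(\lambda-1)\cdot\#\text{blanks}.$$
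The cost is at least the number of free ranks.

Let $k=T^{44}$. For the analysis, give each agent independent uniform *seeds* $\sigma_0,\dots,\sigma_{J-1}\in[n]\times[k]$. A *rule at time $j$* maps an agent's state and its seeds $\sigma_j,\dots,\sigma_{J-1}$ to a rank or a blank.

Under a rule, an interaction gives its two agents new values. Exchange these values if either one equals the other agent's old rank, and call the results the *outcomes*. The exchange does not affect cost. It ensures that if an agent newly acquires its partner's rank, the partner keeps that rank too.

Let $s=b-\lceil5n/T^6\rceil$ and $z=2(b-s)$. A step of an epoch is *isolated* if its agents take part in no other step of that epoch. By bounded differences, an epoch has at least $s$ isolated steps except with probability $e^{-n/\mathrm{polylog}(n)}$.

**Families of rules.** Let $\mathcal F_J$ contain only the output function. A rule in $\mathcal F_j$ is specified by a rule $\varphi\in\mathcal F_{j+1}$ and $k$ *samples*. Each sample consists of a partner's state, its seeds after $\sigma_j$, its role in the interaction, and a bit.

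An agent computes its value $a$ under $\varphi$ and its outcome against each sample. If the sample's bit is set, it uses $a$ as the outcome instead. A rank is *heavy* for the agent if it equals $a$ or is the outcome for at least $k/T^3$ samples. Using $\sigma_j$, the agent returns:

- with probability $2s/n$, its outcome for a random sample, replaced by a blank unless it is heavy;
- with probability $z/n$, a blank;
- otherwise, $a$.

Each family has at most $2^{n^{1-c}\mathrm{polylog}(n)}$ rules.

**One epoch.** Fix $C_j$, the seeds after $\sigma_j$, and $\varphi\in\mathcal F_{j+1}$. Let $g_0$ be the guess of $\varphi$ on $C_j$. Order the agents uniformly at random. Let the first $2s$ interact in consecutive pairs and take their outcomes, make the next $z$ blank, and leave the rest unchanged. Call this guess $g_1$.

By symmetry, the order can be coupled to the real epoch. List the first $s$ isolated pairs, then the other agents that interact, then the rest, ordering the last two groups randomly. Whenever there are $s$ isolated steps,
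$$\mathrm{cost}(g_1)\le\mathrm{cost}(\varphi\text{ on }C_{j+1})+z.\tag{1}$$

**Claim 3.** If $\mathbb E\,\mathrm{cost}(g_1)=\mu n$ with $\mu\le T^{-3/2}$, then some rule in $\mathcal F_j$ has expected cost at most $(\mu+O(T^{-6}))n$ on $C_j$.

Any two given agents are left unchanged with probability at least $1/2$. So $g_0$ has $O(\mu n)$ blanks, $O(\mu n/\lambda)$ agents with shared ranks, and $O(\mu n)$ free ranks.

Let $A_r$ be the set of ordered pairs whose interaction makes one of them newly acquire rank $r$. Each ordered pair is chosen with probability $\pi=s/(n(n-1))$. The number of agents with shared ranks is at most twice the excess, so
$$\sum_r\sum_{e\in A_r}\pi\Pr[r\text{ is shared in }g_1\mid e\text{ is chosen}]\le 2\mu n/\lambda.\tag{2}$$
If $r$ is not free in $g_0$, the conditional probability is at least $1/2$. Hence the expected number of acquisitions of such ranks is $O(\mu n/\lambda)$.

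For each rank $r$ that is free in $g_0$, choose as its *center* an agent lying in the most pairs of $A_r$. Let $\alpha_r$ be $\pi$ times the number of pairs of $A_r$ that avoid this center. Each such pair is disjoint from at least $|A_r|/3-4$ pairs of $A_r$. Indeed, if the center lies in a third of the pairs we use those, and otherwise no agent lies in a third.

Any two pairs are chosen together with probability $O(\pi^2)$, even given a third. By the second moment method, the conditional probability in (2) is therefore $\Omega(\min(1,\alpha_r))-O(1/n)$. Thus $\sum_r\alpha_r\min(1,\alpha_r)=O(n/\lambda)$, and Cauchy–Schwarz gives $\sum_r\alpha_r=O(n/T^6)$.

Draw $k$ random partners and roles as the samples, setting a sample's bit exactly when its agent is a center. By Hoeffding's inequality, we can fix them so that every agent's outcome frequencies are within $T^{-21}$ of the true probabilities. Let $\varphi'$ be the resulting rule. We compare it with $g_1$ through two changes.

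First, restore $g_0$ at every agent whose partner is a center. A given agent meets a center with probability $O(\mu/T^3)$. Restoring it costs at most 1 if it was blank. It costs at most $\lambda$ if its rank was shared in $g_0$ or is acquired by another pair, and otherwise it costs nothing. By the bounds above, the expected increase is $O(\mu/T^3)\cdot O(\mu n)=O(n/T^6)$.

Second, blank every remaining outcome that is not heavy, at a cost of at most 1 each. Such an outcome $r$ is an acquisition of a rank that was not free, or by a pair avoiding the center of $r$, or by that center itself. The last case has probability $O(T^{-6})$ for each $r$, because $r$ is not heavy for the center. So the expected increase is again $O(n/T^6)$. Call the resulting guess $g_2$.

Making the coordinates of $g_2$ independent changes its expected cost by $O(\lambda\sqrt n)$. To see this, fix $r$. Each agent receives $r$ with probability either $0$ or $\Omega(T^{-6})$. The positions and partners of any $n^{1/4}$ agents are within total variation distance $O(n^{-1/2})$ of being independent. If at most $n^{1/4}$ agents can receive $r$, the probability that $r$ is free therefore changes by $O(n^{-1/2})$. If more can, that probability is $O(n^{-1/2})$ in both cases.

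Finally, $\varphi'$ has independent coordinates, each within total variation distance $O(T^3\cdot T^{-21})$ of the corresponding coordinate of $g_2$. This changes the expected cost by $O(\lambda nT^{-18})=O(n/T^6)$ and proves Claim 3.

**Backward induction.** By bounded differences, the costs of $g_1$ (over the random order) and of $\varphi'$ (over the seeds $\sigma_j$) are within $n/T^6$ of their means, except with probability $e^{-n/\mathrm{polylog}(n)}$. We may take a union bound over all $j$ and all $\varphi\in\mathcal F_{j+1}$.

With probability $1/2-o(1)$, we can then start from cost 0 at $C_J$ and apply (1) and Claim 3 repeatedly. This gives a rule in $\mathcal F_0$ of cost $O(Jn/T^6)=O(n/T^2)$ on $C_0$.

On $C_0$, however, each fixed rule gives independent, identically distributed values. It leaves at least $n(1-1/n)^n$ ranks free in expectation, and at least $n/3$ except with probability $e^{-\Omega(n)}$. A union bound over $\mathcal F_0$ gives a contradiction. ∎

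**Corollary 4.2.** Conjecture 1 of [5] is false, for expected time and for high-probability time.

*Proof.* Combine Theorems 3.1 and 4.1. For a self-stabilizing protocol, a high-probability time bound implies the same bound in expectation, by repetition. ∎

## 5 Conclusion

Our protocol is slower than the optimal time by a factor of $O(\log^2 n)$, and its constants are very large. The graph $G$ and the table in Lemma D.1 are obtained by the probabilistic method.

The exponent $3/4$ comes from Lemma C.1, where a signal of strength $\rho$ must dominate sampling noise of order $1/(\rho\sqrt n)$. The rest of the protocol needs only $\sqrt n\,\mathrm{polylog}(n)$ bits. We do not know whether polynomially many states suffice for SS-LE in polylogarithmic time. Theorem 4.1 shows that such a protocol could not rank the agents.

# Technical appendix

## A Rounds and mixing

Fix a large constant $K$. A *window* is $Q=\lceil Kn\ln n\rceil$ consecutive steps. A *chain* starts at an agent and, at each interaction of its current agent, either stays or passes to the partner. Its *length* is the number of these interactions.

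A graph $H$ on $p$ agents is *dense* if $p\ge n/6$ and its minimum degree is at least $2p/3$. Each interaction along an edge of $H$ defines a matrix that averages the two coordinates. The *averaging matrix* of a window is the product of these matrices.

**Lemma A.1.** In a given window, the following hold with probability $1-O(n^{-4})$.

(a) Every chain through the window has length between $\frac K2\ln n$ and $20K\ln n$.

(b) For a dense graph $H$ fixed before the window, every entry of the averaging matrix is within $n^{-6}$ of $1/p$. In particular, chains along $H$ join every ordered pair of its vertices.

*Proof.* There are $n2^\ell$ choices of a starting agent and the first $\ell$ decisions of a chain. For each choice, the length is binomial with parameters $Q$ and $2/n$. Chernoff and union bounds give (a).

For (b), let the coordinates of $x$ sum to zero. Subtracting the nonedges from the complete graph gives
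$$\sum_{uv\in H}(x_u-x_v)^2\ge (p-2p/3)\|x\|^2.$$
So each step multiplies $\mathbb E\|x\|^2$ by at most $1-1/(18n)$. Apply this to the centered unit vectors and use Markov's inequality. ∎

W.h.p. these conclusions hold in all the windows we consider, and we assume that they do.

Let $\Phi=\lceil50K\ln n\rceil$. An agent is either idle or has a round type and a timer $\tau$, in which case its phase is $\lfloor\tau/\Phi\rfloor$. A starter sets $\tau=0$. An idle agent that meets an agent in phase 0 joins by copying its type and timer. In every interaction, each nonidle agent then sets its timer to one more than the largest timer present. An agent becomes idle after the last phase. Phase 0 is used only for joining.

**Lemma A.2.** If no round is started, all agents become idle within $O(n\log^3 n)$ steps. If exactly one is started from an idle population, every agent joins it once, and each phase contains a window during which all agents are in that phase.

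*Proof.* Tracing timers backward along chains shows that, in each window, the least timer grows by at least $\frac K2\ln n$ and the greatest by at most $20K\ln n$. This proves the first statement.

For the second, consider the moment when the first agent enters a phase. One window later everyone has entered it, by Lemma A.1(b). After another window nobody has left it, since $40K\ln n+1<\Phi$. ∎

Agents exchange a phase's data only when both are in that phase, and they compute locally when they change phase. So phases behave as if run one after another. We use three operations along a dense graph.

- *Broadcast.* Both agents keep the smaller value, or both keep the larger.
- *Averaging.* Both take their mean, rounded down to a multiple of $n^{-6}$. All values end within $n^{-3}$ of the initial mean.
- *Mixing.* Each item held by either agent goes to either one with probability $1/2$, independently.

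Given the schedule, mixed items move independently according to a product of doubly stochastic matrices, one of which satisfies Lemma A.1(b). With at most $n^2$ items, we may therefore treat their final positions as independent and uniform, with error $O(n^{-3})$ per phase.

At intermediate times, an agent's expected load is at most the largest initial load. So loads that begin at $O(n^{3/4}\log^2 n)$ remain of that order w.h.p. Agents discard items beyond a cap of this order, which w.h.p. is never reached.

## B A bounded clock that tolerates inactive agents

Let $\delta=10^{-3}$ and $\varepsilon=\delta^3$. A *stamp* consists of its creator's name, a tag in $[n]$, and a reading. A *list* is a sequence of one to ten stamps from one creator, with distinct tags and consecutive readings. Its last stamp is its *top*, and it is *long* if it has at least six stamps.

**States.** An agent $u$ stores the following. The stated restrictions are part of the definition of the state set.

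- Its own list $W_u$, whose top has $u$'s reading $r_u$. The agent is a *veteran* if this list is long, and a *novice* otherwise.
- For each neighboring name $h$, the last list $R_u(h)$ received from $h$, and a record of at most 20 of its own tags that $h$ may hold.
- A set $E_u$ of at least $(1-\delta)d$ neighboring names, or at least $(1-\varepsilon)d$ for a veteran. For each $h\in E_u$, a list $S_u(h)$ from $h$ whose top has reading in $[r_u-1,r_u+20]$.
- For a novice, a set $J_u$ of at least $(1-\delta)d$ neighboring names.
- A partition of the stamps in these lists into *blocks*. Each list lies in one block. The readings in a block form an arc of $\mathbb Z_{5n}$ with gaps of at most 20. The *home block* contains $W_u$ and every $S_u(h)$.

An agent holds $O(d)=o(n)$ stamps, so differences of readings within a block are well-defined integers. A neighbor $h$ *supports* $(B,\ell)$ if $R_u(h)$ lies in block $B$ and its top has reading in $[\ell,\ell+20]$.

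**Events.** There are four kinds. The last two are called *moves*.

- *Transfer.* Neighbors $u,h$ meet and $R_u(h)\ne W_h$. Then $u$ sets $R_u(h)=W_h$, and $h$ replaces its record for $u$ by the tags in $R_u(h)$ and $S_u(h)$.
- *Merge.* Agents $u,v$ meet and both hold two stamps whose readings differ by at most 20. The stamps are in one block at $v$ but in different blocks at $u$. Then $u$ unites those blocks.
- *Advance.* The pair (home block, $r_u$) has at least $(1-\varepsilon)d$ supporters. Then $u$ appends a new stamp with reading $r_u+1$ to $W_u$, keeping the last ten.
- *Jump.* Some $(B,\ell)$ has at least $(1-\delta)d$ supporters, and either (i) $B$ is the home block and $\ell-r_u\ge5$, or (ii) for some supporter $h\in E_u$, the list $R_u(h)$ is long, is disjoint from $S_u(h)$, and has top reading at most $\ell+4$. Then $u$ replaces $W_u$ by one new stamp with reading $\ell$, puts this stamp in $B$, and sets $J_u$ to the set of supporters.

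After a move, $E_u$ becomes the set of supporters and $S_u(h)=R_u(h)$ for each of them. A new stamp receives a tag absent from $W_u$ and from all of $u$'s records. After every event, blocks meeting a common list are united, stamps in no list are dropped, and blocks are split at gaps larger than 20.

**Checks.** Neighbors $u,h$ are *mutual* if $h\in E_u$ and $u\in E_h$. The *anchor* of $h$ is the third newest stamp of $W_h$, or the oldest if there are fewer than three. A pair *fails* if, in either order, one of the following holds:

- the two names are equal;
- both agents are novices, $h\in J_u$, and $u\in J_h$;
- the agents are mutual, and either their readings differ by more than 1 or $S_u(h)$ lacks the anchor of $h$.

Two agents *trust* each other if their readings are equal and their home blocks share a stamp.

In the *clean* state, $W_u$ has tags $1,\dots,10$ at levels $-9,\dots,0$. Every neighboring name belongs to $E_u$, and $R_u(h)=S_u(h)$ is the clean list of $h$. The records contain all ten tags, and there is one block.

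**Lemma B.1.** Suppose the names are distinct and the clocks start clean. Under every schedule:

(a) No pair fails, levels never decrease, and agents that trust each other have equal levels.

(b) Fewer than $n/10$ agents are more than 2 below the maximum level.

(c) An interval in which the maximum level grows by at most 2 contains at most $n^4$ events.

*Proof.* Treat unused names as clean agents that never interact. An advance adds 1 to the level, and a jump goes to the level that $\ell$ represents in $B$. We maintain three invariants.

First, every stamp of $h$ held by a neighbor is covered by $h$'s record. So a tag is never reused while it is held, and every held stamp has a well-defined level.

Second, the levels in a block have gaps of at most 20, so their differences equal the differences of the readings. Each event preserves this. The assertion about trust follows.

Third, a jump gains at least 5 levels. This is immediate in case (i). In case (ii), let $x$ and $y$ be the tops of $S_u(h)$ and $R_u(h)$. Between creating them, $h$ either advanced at least ten times, or jumped and then advanced at least five times. So $y$ is at least 10 levels above $x$. The level of $u$ is at most 1 above $x$, and the target is at most 4 below $y$.

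Every $h\in E_u$ is at most one level below $u$, so mutual agents differ by at most 1. For mutual agents, the top of $S_u(h)$ is then at most two levels below $h$. Since handing over that list, $h$ has therefore made no jump and at most two advances, and the list contains its anchor.

Suppose two novices fail, and $u$ made its last jump first, to level $L$. Since $h\in J_u$, the later jump of $h$ reached level at least $L+5$. Since $u\in J_h$, the agent $u$ reached that level too. But a novice has advanced at most four times since its jump. This proves (a).

For (b), follow the sets $E_u$ for two steps from an agent of maximum level. Lemma 2.1(a) gives $(1-2\delta-o(1))N$ names within 2 of the maximum.

For (c), let $V$ be the set of levels of stamps held at the start of the interval, and let $L$ be the maximum level then. Suppose a move in the interval goes to a level $\ell$ at distance more than 45 from $V$. Since $L\in V$ and $\ell\le L+2$, we have $\ell<L-45$.

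The tops supporting this move have levels in $[\ell-1,\ell+20]$, so they were created by moves during the interval. The tops supporting those moves have levels in $[\ell-2,\ell+40]$ and were also created during the interval. By Lemma 2.1(a), more than $N/2$ agents were below level $L-2$ at the start, contradicting (b).

Thus there are $O(|V|)=O(Nd)$ possible target levels and $O(N^2d)$ moves. Each directed edge has at most one transfer initially and one per move of its sender, giving $O(N^2d^2)$ transfers. An agent makes $O(d)$ merges between its other events. The total is $O(N^2d^3)\le n^4$. ∎

**Lemma B.2.** Consider any configuration in which fewer than $n/\log n$ pairs fail.

(a) For some reading $r$, at least $0.19n$ agents with reading $r$ each trust all but $0.015n$ of the agents whose readings equal $r$ modulo 5.

(b) At least $n/\log n$ pairs can perform an event. Here a pair counts if either of its agents can move.

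*Proof.* Remove all agents in failing pairs. For (b), suppose the conclusion is false and also remove all agents in pairs that can perform an event. The remaining $N-o(N)$ agents have distinct names. We work within this set.

Let there be $\alpha N$ novices. By Lemma 2.1(b), they span $(\alpha^2/2-o(1))Nd$ edges. Each such edge is omitted from $J_u$ by one of its endpoints $u$, and each novice omits at most $(\delta+o(1))d$ neighbors. Hence $\alpha\le2\delta+o(1)$.

Call an agent *regular* if it has at least $(1-5\delta)d$ mutual neighbors. All but $o(N)$ agents have $(1-2\delta-o(1))d$ veteran neighbors. An irregular agent among these is omitted from $E_v$ by at least $\delta d$ veterans $v$. Veterans omit at most $(\varepsilon+o(1))Nd$ neighbors in total, so at most $(\delta^2+o(1))N$ agents are irregular.

Some regular agent has $d/2$ regular mutual neighbors. A large subset of these shares one reading $\nu$. By Lemma 2.1(a), any two large sets of regular agents contain members with a common mutual neighbor, whose readings therefore differ by at most 2. So all but $o(N)$ regular agents have readings in $[\nu-2,\nu+2]$. Call these agents *main*.

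One of the five main readings belongs to at least $(1/5-\delta^2-o(1))N$ main agents. All but $o(N)$ of them have a large set of regular mutual neighbors. By Lemma 2.1(a), each such agent shares a mutual neighbor with $(1-10\delta-o(1))N$ agents. Two agents with a common mutual neighbor both hold its anchor in their home blocks. Main agents whose readings agree modulo 5 have equal readings. This proves (a).

For (b), no event is possible within our set, so $R_u(h)=W_h$ for all neighbors $u,h$. We use the following observation twice.

(∗) Let $X$ be a set of neighbors of $u$ whose readings are pairwise within 20. Suppose that each $h\in X$ has $0.9d$ neighbors whose home blocks contain $W_h$. Then one block of $u$ contains $W_h$ for all but $o(d)$ members of $X$.

Otherwise, $X$ splits into two large sets whose lists lie in disjoint collections of $u$'s blocks. By Lemma 2.1(a), some $v$ has a list from each set in its home block. Then $u$ and $v$ can merge, a contradiction.

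If $v$ and $h$ are mutual, the anchor of $h$ places $W_h$ in the home block of $v$. So (∗) applies to the main neighbors of any $u$. Let $B_u$ be the resulting block.

Call $u$ *typical* if it has at least $(1-2\delta^2)d$ main neighbors, including at least $(1-3\delta)d$ veterans. All but $o(N)$ agents are typical. For such a $u$, the pair $(B_u,\nu-2)$ has at least $(1-\delta)d$ supporters, including a main veteran $h\in E_u$.

Since jump (ii) is impossible, $S_u(h)$ meets $W_h$. Hence $B_u$ is the home block and $r_u\le(\nu+2)+9+1$. Since jump (i) is impossible, $r_u\ge\nu-6$. Typical readings therefore lie in $[\nu-6,\nu+12]$.

Let $h$ be typical, and let $v$ be a main neighbor with $W_v\subseteq B_h$. Both agents hold the tops of $W_h$ and $W_v$, and these are in one block at $h$. No merge is possible, so $W_h$ lies in the home block of $v$. Thus (∗) also applies to the typical neighbors of any agent. If that agent is typical and has $(1-o(1))d$ typical neighbors, the resulting block overlaps its home block and so equals it.

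Let $\ell$ be the least reading held by at least $\varepsilon N/100$ typical agents. Fewer than $\varepsilon N/5$ typical agents have smaller readings. By Lemma 2.1(b), some typical agent with reading $\ell$ has $(1-o(1))d$ typical neighbors, of which at least $(1-\varepsilon/2)d$ have readings in $[\ell,\ell+18]$. All but $o(d)$ of these support an advance, a contradiction. ∎

## C Counting without overestimating

**Lemma C.1.** Let $p$ agents, some of them marked, know $p$ and communicate along a dense graph. Suppose no name is shared by more than $\sqrt n$ of them. Using the permitted actions on facts, $O(\log^2 n)$ phases, and $O(n^{3/4}\log^2 n)$ items per agent, w.h.p. they obtain facts about disjoint intervals whose counts total at least the number of names carried by exactly one marked agent.

*Proof.* We combine facts up a binary tree, keeping many copies of each so that siblings meet. The main task is to keep the number of copies under control.

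Choose $\rho=2^{-k}$ with $n^{-1/4}\log^2 n\le\rho<2n^{-1/4}\log^2 n$, and put $\gamma=\log n/(\rho\sqrt n)$. Then $\gamma/\rho\le\log^{-3}n$. Pad the range of names to a multiple of $1/\rho$.

A *cloud* is a collection of items associated with one interval. Its *size* is its number of items divided by $\rho p$. Intervals of equal length are processed in parallel.

**Products.** Mix clouds $X$ and $Y$ of sizes $x$ and $y\le2$. An agent creates $1/\rho$ new items for each pair of an $X$-item and a $Y$-item that it holds. W.h.p. each agent holds $O(1)$ items of $Y$. Given their positions, the number of pairs is a sum of independent bounded variables with mean $xy\rho^2p$. By Bernstein's inequality, the new size $w$ satisfies
$$|w-xy|\le\gamma(\sqrt{xy}+\gamma).\tag{3}$$
The same bound holds for any fixed subclouds.

**Regulation.** Mix a cloud $X$ of size $x\le2\sqrt n$. Each agent holding no item of $X$ creates an auxiliary item with probability $\rho$. By bounded differences and a Chernoff bound, the auxiliary cloud has size $z_0=e^{-\rho x}\pm\gamma$.

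Square this cloud $k$ times, each time taking the product of two copies of it. Let $z_i$ be its successive sizes, and let $\eta_i=|z_i-e^{-2^i\rho x}|$. By (3), $\eta_{i+1}\le2\eta_i+\eta_i^2+3\gamma$. Therefore
$$1+\eta_i+3\gamma\le(1+4\gamma)^{2^i},\qquad\text{so}\qquad \eta_i=O(\log^{-3}n)\ \text{ for } i\le k.$$
Finally, take the product of $X$ with the auxiliary cloud, creating $\lfloor e/\rho\rfloor$ copies of the $X$-item for each pair. This operation has three properties.

1. For $\gamma/2\le x\le2$, the new size is $(1+o(1))xe^{1-x}$.
2. For $0.8\le x\le1.25$, the fraction of items in any fixed subcloud changes by $O(\gamma)$.
3. The new size is always at most $1+o(1)$.

These follow directly from (3) and the bound on $\eta_k$, except for property 3 when $x>\log^2 n$. In that case choose $j$ with $2\log n\le2^j<4\log n$. Then $z_{k-j}=o(1)$. By (3), $z_{i+1}\le3\max(z_i,\gamma)^2$, so $z_k\le3\gamma^2$ and $xz_k=o(1)$.

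**The tree.** Each marked agent named $a$ creates $\lceil\rho p\rceil$ copies of $(\{a\},1)$. Regulate each name's cloud once. Then, for every name $a$, each agent adds a copy of $(\{a\},0)$ with probability $\gamma\rho$.

All sizes now lie in $[\gamma/2,2]$. The map $xe^{1-x}$ never exceeds 1, multiplies sizes below $0.9$ by more than $1.1$, and sends $[0.8,1.25]$ into $[0.97,1]$. Hence $O(\log n)$ further regulations put all sizes in $[0.9,1.1]$.

Now repeat the following $k$ times. Take products of sibling clouds, combining the two facts in each pair, and regulate once. The sizes return to $[0.9,1.1]$ each time.

Call $(I,c)$ *deficient* if $c$ is less than the number of names in $I$ carried by exactly one marked agent. A leaf with such a name has size $1+o(1)$ before the zero facts are added. By property 2, its deficient fraction ends at $O(\gamma\log n)$. Other leaves have no deficient facts.

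By (3) and property 2, a parent's deficient fraction is at most the sum of its children's fractions plus $O(\gamma)$. After $k$ levels it is $O(\gamma\log n/\rho)=o(1)$. So every one of the $O(\rho n)$ remaining intervals has a fact that is not deficient. One more phase broadcasts the greatest count for each interval.

There are $O(\log n)$ regulations, each taking $O(\log n)$ phases. It remains to bound the loads. The total size of all clouds is $O(n)$, so in a product phase an agent holds $O(n\rho^2)$ pairs in expectation. The contributions of different intervals are independent, and w.h.p. each is $O(\rho\sqrt n)$. A Chernoff bound shows that each agent creates $O(\rho n)$ items. The other operations also create $O(\rho n)$ items per agent. ∎

## D Removing the random bits

**Lemma D.1.** Suppose a randomized protocol with at most $2^n$ states has a closed set of configurations that is reached from every configuration within $t=n\,\mathrm{polylog}(n)$ steps with probability at least a constant $c>0$. Then a deterministic protocol with $O(\log n)$ more bits keeps this set closed and reaches it within $t+Q$ steps with probability at least $c/2$.

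*Proof.* Let $b=\lceil20\log n\rceil$. Each agent keeps a register recording whether it was the initiator in each of its last $b$ interactions. The initiator's register indexes a fixed table. The table entry specifies whether to exchange the two roles and supplies the randomness for one transition. Every resulting step is a possible step of the original protocol, so closure is preserved.

Choose the table at random and fix an initial configuration. The sequence of indices does not depend on the table. Call an entry *frequent* if it is used with probability more than $n^{-10}$. There are at most $n^{12}$ frequent entries.

Condition on the unordered pairs in the schedule. After one window, w.h.p. every agent has interacted $b$ times, so every register is uniformly distributed. Equality between such a register and an earlier index imposes $b$ linear equations on the role bits. None is trivially true, and each bit occurs in at most two of them. So equality has probability at most $2^{-b/2}\le n^{-10}$.

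It follows that, w.h.p., every index used after the first window is new and not frequent. For any fixed values of the frequent entries, the mean success probability over the other entries is therefore at least $c-o(1)$.

Changing one entry changes the success probability by at most the probability that the entry is used. Over the entries that are not frequent, the squares of these probabilities sum to at most $n^{-10}\cdot n^2$. By bounded differences, the success probability is below $c/2$ for only an $e^{-\Omega(n^8)}$ fraction of tables. There are $2^{O(n^2)}$ initial configurations, so one table works for all of them. ∎
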